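# The Steinberg module of the mapping class group: an explicit presentation, a small resolution, and more marked points

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Sigma_g^n$ be the closed oriented surface of genus $g$ with $n$ marked points. Its Steinberg module $\mathrm{St}(\Sigma_g^n)$ is the unique nonzero reduced homology group of its curve complex. For $n=0$ we write $\mathrm{St}_g$ and $\mathrm{Mod}_g$.

### Previous results

Broaddus [Br] proved that $\mathrm{St}_g\cong\mathrm{St}(\Sigma_g^1)$ is a cyclic module, generated by a sphere $\phi_0$ built from a chain of $2g$ curves. His presentation has superexponentially many generators and relations. He asked for a better description of the annihilator $J_g\subset\mathbb Z[\mathrm{Mod}_g]$ of $\phi_0$ [Br, Remark 4.7].

Birman, Broaddus and Menasco [BBM] simplified the generator and proved cyclicity in genus $0$. They note that their method fails for $g\ge1$, $n\ge2$. Irmer [I] proved that the associahedral sphere proposed by Broaddus generates, and that $\mathrm{Mod}_g$ acts faithfully modulo its centre.

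We give explicit generators for $J_g$, bound all the higher syzygies, and treat more marked points.

### The presentation

Put $h=2g$. Let $F$ be the fundamental group of the genus $g$ surface with one boundary component, and let $\zeta\in F$ be the boundary loop. The mapping class group of this surface is $\Gamma=\mathrm{Aut}(F,\zeta)$. It surjects onto $\mathrm{Mod}_g$.

A **symbol** is an ordered basis $[a_1,\dots,a_h]$ of $F$ with
$$(a_1a_2^{-1}\cdots a_{h-1}a_h^{-1})(a_1^{-1}a_2\cdots a_{h-1}^{-1}a_h)=\zeta .$$
The group $\Gamma$ acts simply transitively on symbols.

For $\gamma\in F$, let $(ij;\gamma)$ be the monomial matrix with $\gamma$ in position $(i,j)$, $\gamma^{-1}$ in position $(j,i)$, and $1$ in the remaining diagonal positions. We call $\gamma$ its label. In size $3$, put $x(\alpha)=(13;\alpha)$, $y(\beta)=(23;\beta)$ and $z(\gamma)=(12;\gamma)$. If $\alpha=\gamma\beta$, then
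$$x(\alpha)y(\beta)=z(\gamma)x(\alpha)=y(\beta)z(\gamma),\qquad y(\beta)x(\alpha)=z(\gamma)y(\beta)=x(\alpha)z(\gamma).\tag{1}$$

A **word** is a sequence $w=t_1\dots t_h$ of such matrices satisfying three conditions:

- at least two of the letters $x,y,z$ occur;
- the labels form a basis of $F$;
- the product $M$ satisfies $M_{11}M_{22}M_{33}=\zeta$ or $M_{12}M_{31}M_{23}=\zeta$.

A word is **monotone** if all its $z$'s come first. We use two families of linear operators on words.

**The operators $K_j$.** If $t_it_{i+1}$ has type $xy$, $zx$, $yx$ or $zy$, then $\eta_i$ replaces it by the equal product in (1) that ends in $z$. Otherwise $\eta_iw=0$. Put
$$K_j=1-\eta_{j-1}+\eta_{j-1}\eta_{j-2}-\dots+(-1)^{j-1}\eta_{j-1}\cdots\eta_1 .$$

**The operators $d_1,d_2$.** If $M_{i+1,i}=0$, let $D_iM$ be the $2\times2$ matrix $(M_{rc}+M_{ri}M_{i+1,c})_{r\ne i+1,\,c\ne i}$. Put $d_iw=0$ if some partial product $t_1\cdots t_j$ has a nonzero $(i+1,i)$ entry. Otherwise put $d_iw=[a_1,\dots,a_h]$, where
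$$D_i(t_1\cdots t_j)=(12;a_1)\cdots(12;a_j)\quad\text{for all }j.$$
Section 4 shows that this is a symbol.

**Theorem A.** *For $g\ge2$, the module $\mathrm{St}_g$ is generated as an abelian group by the symbols, subject only to the relations*
$$R(w):=(d_1-d_2)K_2K_3\cdots K_{2g}\,w=0\qquad(w\text{ monotone}).$$
*This description is $\Gamma$-equivariant. Up to sign, $[a_1,\dots,a_h]$ is Broaddus's sphere for the chain $a_1,\,a_2a_1^{-1},\dots,a_ha_{h-1}^{-1}$. The monotone words form $(4^{g+1}-10)/3$ orbits under $\Gamma$, so $J_g$ is generated by that many explicit elements.*

As an illustration, for $g=1$ and $\alpha=\gamma\beta$ the formula gives
$$[\gamma,\alpha]+[\beta,\gamma^{-1}\beta]=0,\qquad [\alpha,\beta]=[\alpha,\alpha\beta]+[\beta,\gamma^{-1}\beta].$$
Sending $[a_1,a_2]$ to the modular symbol $\{a_1,a_2-a_1\}$ turns these into Manin's two relations.

### The resolution and its size

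Cyclicity is the case $k=0$ of the next theorem.

**Theorem B.** *For $g\ge2$ there is a free resolution*
$$0\to(\mathbb Z\Gamma)^{r_{4g-2}}\to\dots\to(\mathbb Z\Gamma)^{r_1}\to(\mathbb Z\Gamma)^{r_0}\to\mathrm{St}_g\to0$$
*with $r_0=1$, $r_1=(4^{g+1}-10)/3$, and $r_k\le e^k(k+1)^{2g}$ for all $k$.*

Exponentially many relations are necessary.

**Corollary C.**

1. *Let $\rho_g$ be the least number of relations in any presentation of $\mathrm{St}_g$ over $\mathbb Z[\mathrm{Mod}_g]$. Then $1.32^g\le\rho_g<\frac43\cdot4^g$ for large $g$.*
2. *For $g\ge2$, $k\ge0$ and every finite-dimensional $\mathbb Q[\mathrm{Mod}_g]$-module $V$,*
$$\dim H^{4g-5-k}(\mathrm{Mod}_g;V)\le 2e^k(k+1)^{2g}\dim V .$$

### More marked points

**Theorem D.**

1. *For $g\ge1$ and $n\le3$, the module $\mathrm{St}(\Sigma_g^n)$ is cyclic, even over the pure mapping class group. Over the pure group this fails for $(g,n)=(1,4)$.*
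2. *For $g\ge2$ and $n\ge1$, the least number $\mu(g,n)$ of generators of $\mathrm{St}(\Sigma_g^n)$ over the full mapping class group satisfies*
$$\frac1{g(4^g-1)}\binom{n+2g-2}{2g-1}\le\mu(g,n)\le\binom{n+2g-2}{2g-1}.$$

Thus, for fixed $g$, the number $\mu(g,n)$ has order exactly $n^{2g-1}$. In particular cyclicity fails for large $n$.

### Sources of the method

Theorems A and B use Bödigheimer's parallel slit domains [ABE] in place of the arc complex. With constant coefficients, the reduction of the slit complex in Lemma 1 and a product formula like Lemma 2 are due to Ehrenfried and Visy (see [V], [BH]). For trivial $V$, Corollary C(2) could also be extracted from their work, although I have not found it stated. Here we prove the reduction over the group ring, compute its last differential, and identify the generator with $\phi_0$. Theorem D(1) refines Broaddus's salient-tail argument.

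## 2. Results used

**Duality.** The group $\mathrm{Mod}(\Sigma_g^n)$ is a virtual duality group with dualizing module $\mathrm{St}(\Sigma_g^n)$. Its virtual dimension is $4g-5$ for $n=0$, $g\ge2$, and $4g-4+n$ for $g,n\ge1$ [H].

For an extension of a virtual duality group by a duality group, dimensions add. The dualizing module is the tensor product of the two dualizing modules, with the diagonal action ([BE]; see [BBP, §4] for mapping class groups).

For $g\ge2$, the kernel of $\Gamma\to\mathrm{Mod}_g$ is the fundamental group of the unit tangent bundle of $\Sigma_g$. Hence
$$H^i(\Gamma;\mathbb Z\Gamma)\cong\mathrm{St}_g\ \text{ if }i=4g-2,\qquad H^i(\Gamma;\mathbb Z\Gamma)=0\ \text{ otherwise}.\tag{2}$$
So the dual of a finite projective resolution of $\mathbb Z$ is a projective resolution of $\mathrm{St}_g$. Dualizing chain maps and chain homotopies gives
$$\mathrm{End}_\Gamma(\mathrm{St}_g)\cong\mathrm{End}_\Gamma(\mathbb Z)=\mathbb Z.\tag{3}$$

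**Arc systems** [Br, §§3–4]. A $k$-filling system on $\Sigma_g^1$ consists of $2g+k$ disjoint, nonparallel, essential arcs at the marked point $*$ that cut the surface into discs. The module $\mathrm{St}(\Sigma_g^1)$ is spanned by the $0$-filling systems.

Each $1$-filling system gives a relation: the alternating sum of its one-arc deletions is zero, where non-filling terms count as zero. A $0$-filling system whose chord diagram is disconnected is zero. The generator $\phi_0$ consists of arcs $\xi_1,\dots,\xi_{2g}$ whose chords cross exactly when their indices are consecutive.

**Slit domains.** We compose permutations from left to right. Let $N(\tau)$ be the word length of $\tau$ with respect to all transpositions. Given $\tau_1,\dots,\tau_q\in S_p$, define permutations $\sigma_0,\dots,\sigma_q$ of $\{0,\dots,p\}$ as follows: $\sigma_j$ sends $p$ to $0$, and sends $i<p$ to the image of $i+1$ under $\tau_1\cdots\tau_j$.

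A **cell of type $(p,q)$** is a sequence $(\tau_1|\dots|\tau_q)$ of nonidentity elements of $S_p$ such that:

- the $\tau_j$ have no common fixed point;
- $\sum_j N(\tau_j)=h$;
- $\sigma_q$ is a $(p+1)$-cycle.

Thus $2\le p\le2h$ and $q\le h$.

Cut the plane by $p$ horizontal and $q$ vertical lines. Number the strips $0,\dots,p$ upwards and the columns $0,\dots,q$ from left to right. In column $j$, reglue the top of strip $i$ to the bottom of strip $\sigma_j(i)$, for each $i<p$. Adding a point $\infty$ gives a genus $g$ Riemann surface $X$ with a tangent direction at $\infty$. The positions of the lines range over an open cell of dimension $p+q$.

We use Bödigheimer's uniformization theorem, as stated in [ABE, §§1, 3, 4], with the picture reflected.

> These cells decompose an orientable aspherical manifold $\mathfrak P$ of dimension $6g$ with fundamental group $\Gamma$. It is the complement of a subcomplex in a finite cell complex. Its quotient $\mathfrak P_0$ by translations and dilations of the plane is the moduli space of genus $g$ surfaces with a point and a tangent direction. The Borel–Moore chains of $\mathfrak P$ form a double complex. The differential $\partial'$ is the alternating sum of the collapses of the inner columns, and $\partial''$ is the alternating sum of the collapses of the inner strips.

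Collapsing column $j$ replaces $\tau_j|\tau_{j+1}$ by $\tau_j\tau_{j+1}$. Collapsing strip $i$ deletes $i$ from the cycles of every $\sigma_j$. A face that is not a cell counts as zero.

A **marking** of a cell is an isomorphism $\pi_1(X\setminus\infty)\to F$, with base point in column $0$, that takes a large counterclockwise loop to $\zeta$. The marked cells are the cells of the universal cover of $\mathfrak P$. A face inherits its marking through the collapsing map.

Let $C_{p,q}$ be the free abelian group on the marked cells of type $(p,q)$. It is a free $\mathbb Z\Gamma$-module. Poincaré duality gives $H_m(C)\cong H^{6g-m}(\Gamma;\mathbb Z\Gamma)$. By (2),
$$H_{h+2}(C)\cong\mathrm{St}_g,\qquad H_m(C)=0\quad(m\ne h+2).\tag{4}$$

## 3. Proof of Theorem B

The **height** of a transposition $(ab)$ is $\max(a,b)$. A **top cell** is a cell with $q=h$, so it is a sequence of transpositions. A **descent** of a top cell is a position where the height strictly decreases. A top cell with no descents is **monotone**.

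Put $Z_p=\ker(\partial':C_{p,h}\to C_{p,h-1})$.

**Lemma 1.** *The complex $(C_{p,*},\partial')$ has no homology in degrees below $h$. Taking the monotone part of a chain is an isomorphism from $Z_p$ to the free abelian group on the marked monotone top cells.*

*Proof.* Let $H(\tau)$ be the set of points that are not minimal in their cycle of $\tau$. Every $\tau$ is uniquely a product of transpositions of strictly decreasing heights: remove the largest moved point from its cycle and repeat. This *normal form* has $N(\tau)$ factors, and its set of heights is $H(\tau)$.

Replacing each entry of a cell $\omega$ by its normal form gives a top cell $\hat\omega$. The cell $\omega$ is an iterated face of $\hat\omega$, so a marking of $\omega$ determines one of $\hat\omega$. For a marked top cell $w$, the marked cells with $\hat\omega=w$ are obtained by merging entries of $w$ at an arbitrary set of descents.

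Filter the cells by the height sequence of $\hat\omega$, read from the right and ordered lexicographically. A merge at a descent does not change $\hat\omega$. We claim that every other nonzero merge strictly lowers the filtration.

Suppose $\tau|\tau'$ is merged, with $N(\tau\tau')=N(\tau)+N(\tau')$. The transpositions in the two normal forms are then the edges of a forest whose components are the cycles of $\tau\tau'$. If $m$ of these edges have height at most $k$, then $[1,k]$ meets at most $k-m$ of those cycles. Therefore
$$|H(\tau\tau')\cap[1,k]|\ \ge\ |H(\tau)\cap[1,k]|+|H(\tau')\cap[1,k]|.$$
So, for $i\le N(\tau')$, the $i$-th smallest element of $H(\tau\tau')$ is at most the $i$-th smallest element of $H(\tau')$.

If the merge is not at a descent, then $\min H(\tau)\le\max H(\tau')$. Taking $k=\max H(\tau')$ shows that the comparison is strict for $i=N(\tau')$. This proves the claim.

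Let $U\subset C_{p,*}$ be spanned by all marked cells other than the monotone top cells. It is a subcomplex, and its filtration is finite. The associated graded complex is a direct sum over the non-monotone marked top cells $w$. The summand for $w$ is a shifted augmented chain complex of the simplex on the nonempty set of descents of $w$. Hence $U$ is acyclic, and $C_{p,*}\to C_{p,*}/U$ is a quasi-isomorphism. ∎

By Lemma 1, the inclusion $(Z_*,\partial'')\to C$ is a quasi-isomorphism and each $Z_p$ is free over $\mathbb Z\Gamma$. By (4),
$$0\to Z_{4g}\to\dots\to Z_3\to Z_2\to\mathrm{St}_g\to0\tag{5}$$
is exact. The rank $r_k$ of $Z_{k+2}$ is the number of unmarked monotone top cells with $p=k+2$.

There are $j$ transpositions of height $j+1$. With $S$ denoting a Stirling number of the second kind, this gives
$$r_k\le\sum_{1\le j_1\le\dots\le j_h\le k+1}j_1\cdots j_h=S(h+k+1,k+1)\le\frac{(k+1)^{h+k+1}}{(k+1)!}\le e^k(k+1)^h .$$

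For $p=2$ the only cell is $((12)|\dots|(12))$, so $r_0=1$.

For $p=3$, write $x=(13)$, $y=(23)$ and $z=(12)$. There are $2^{h+1}-1$ monotone sequences. They have the form $z^{h-m}v$, where $v$ is a sequence of $m$ letters $x$ and $y$.

The Cayley graph of $S_3$ with respect to $x,y$ is a hexagon, with $z$ opposite to $1$. So the number of $v$ with product $z^m$ equals the number of $\pm1$ sequences of length $m$ whose sum is divisible by $3$. This number is $(2^m+2(-1)^m)/3$. Summing over $m$, we find that $(2^{h+1}+1)/3$ monotone sequences have product $1$. By symmetry, each $3$-cycle is the product of $(2^{h+1}-2)/3$ of them.

The permutation $\sigma_h$ is a $4$-cycle exactly when the product is $1$ or $xy$. Removing the three constant sequences leaves $r_1=(2^{h+2}-10)/3$. ∎

## 4. The relations in Theorem A

We compute the map $Z_3\to Z_2$ in (5).

For a marked cell, define a $p\times p$ monomial matrix $M_j$ over $F$ for each column $j$. Its $(i+1,\sigma_j(i))$ entry is the following loop: run from column $0$ along strip $i$ to column $j$, cross upwards into strip $\sigma_j(i)$, and return along that strip. Then $M_0=I$.

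Suppose $\tau_j=(ab)$. The matrices $M_{j-1}$ and $M_j$ agree outside columns $a$ and $b$. Let $\lambda,\mu$ be the entries of $M_{j-1}$ in these two columns. Let $\lambda',\mu'$ be the entries of $M_j$ in the rows of $\lambda,\mu$ respectively. A small loop around the cone point on the $j$-th vertical line gives $\lambda\mu'^{-1}\mu\lambda'^{-1}=1$. Thus
$$M_j=M_{j-1}\cdot(ab;\gamma_j),\qquad\gamma_j=\lambda^{-1}\lambda'.$$
The loop $\gamma_j$ runs along the bottom of strip $a$ to the cone point and returns along the bottom of strip $b$.

For a top cell, the horizontal coordinate is a Morse function with $h$ saddles, and $\gamma_j$ runs once over the $j$-th $1$-handle. So the $\gamma_j$ form a basis of $F$. Following the last column upwards shows that the product of the entries of $M_h$ along the cycle $\sigma_h$ is $\zeta$.

Hence a marked top cell gives a symbol if $p=2$ and a word if $p=3$. These assignments are bijections. Indeed they are equivariant, and for a fixed sequence of transpositions $\Gamma$ acts simply transitively on both sides.

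Now collapse strip $i$ of a top cell with $p=3$.

- If some $\sigma_j$ fixes $i$, take the first such $j$. Deleting $i$ makes $\sigma_{j-1}$ and $\sigma_j$ equal, so the face is zero. This is the case $(M_j)_{i+1,i}\ne0$.
- Otherwise, deleting $i$ preserves the number of cycles of every $\sigma_j$. Consecutive permutations therefore remain distinct, and the face is the cell with $p=2$. The crossings into and out of strip $i$ are concatenated, so $M_j$ becomes $D_iM_j$.

Thus $\partial''=\pm(d_1-d_2)$ on $C_{3,h}$.

**Lemma 2.** *If $c\in Z_3$ has monotone part $c'$, then $c=K_2K_3\cdots K_h\,c'$.*

*Proof.* A marked cell of type $(3,h-1)$ has exactly one entry that is a $3$-cycle. It is a face of exactly three marked top cells, always with the same sign, and these three are related by (1). So, writing $c(u)$ for the coefficient of $u$, the equation $\partial'c=0$ says that
$$c(u)=-\sum_{\eta_iu'=u}c(u')\quad\text{whenever $u$ has a descent at positions }(i,i+1).\tag{6}$$

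Let $c^{(j)}$ be the part of $c$ supported on words whose first $j$ letters have no descent. Then $c^{(h)}=c'$ and $c^{(1)}=c$.

Fix $j$. For $2\le m\le j$, let $b_m$ be the part of $c$ supported on words whose first $j$ letters have exactly one descent, located at $(m-1,m)$. Put $b_1=0$.

The first $j$ letters of a word in $b_m$ have the form $z^avzv'$, where $v,v'$ are sequences in $x,y$ and $v$ is nonempty. Each of its two preimages under $\eta_{m-1}$ has, among its first $j$ letters, either no descent or a single descent at $(m-2,m-1)$. Conversely, $\eta_{m-1}$ sends a word of either of these kinds to zero or to a word of the kind defining $b_m$. So (6) gives
$$b_m=-\eta_{m-1}\bigl(c^{(j)}+b_{m-1}\bigr).$$
Solving this recursion gives $c^{(j-1)}=c^{(j)}+b_j=K_jc^{(j)}$. ∎

By Lemmas 1 and 2, the chains $K_2\cdots K_hw$ with $w$ monotone form a $\mathbb Z$-basis of $Z_3$. So (5) gives the presentation in Theorem A.

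Taking coinvariants under $\ker(\Gamma\to\mathrm{Mod}_g)$ is right exact and does not change $\mathrm{St}_g$. We obtain a presentation over $\mathbb Z[\mathrm{Mod}_g]$ with one generator and $r_1$ relations. It remains to identify the generator.

## 5. The generator is Broaddus's sphere

**Spheres from families of subcomplexes.** Call a subcomplex of $\Sigma_g$ *proper* if both it and its complement contain an essential simple closed curve. The essential boundary curves of its regular neighbourhood then form a nonempty multicurve. Nested proper subcomplexes give disjoint multicurves.

Let $I$ range over the nonempty proper subsets of $\{0,\dots,h-1\}$. An increasing family $(G_I)$ of proper subcomplexes therefore defines a map from the barycentric subdivision of $\partial\Delta^{h-1}$ to the curve complex. If $G'_I\subset G_I$ for all $I$, the two maps are homotopic: apply the same construction to the product of the index poset with $\{0<1\}$.

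For a chain of curves $c_0,\dots,c_{h-1}$, the family $\bigcup_{i\in I}c_i$ gives Broaddus's sphere. Indeed, Harer's map [Br, §4.3] represents $\phi_0$ by the unions of proper subsets of its arcs. Adding a small disc around $*$ does not change the regular neighbourhoods of these unions, and the arcs can be perturbed inside that disc to form a chain.

**A comparison map.** Fix $\varepsilon$ below the Margulis constant. Let $T\subset\mathfrak P_0$ be the set where the closed surface has a hyperbolic geodesic shorter than $\varepsilon$. Its complement is compact by Mumford's criterion.

Short geodesics are disjoint. So an equivariant partition of unity maps the preimage $\widetilde T\subset\widetilde{\mathfrak P}_0$ to the curve complex, sending each point into the simplex of its short curves. We obtain a $\Gamma$-map
$$\Phi:H_{h+2}(C)=H^{BM}_{h-1}(\mathfrak P_0;\mathbb Z\Gamma)\to H_{h-1}(\widetilde{\mathfrak P}_0,\widetilde T)\to\widetilde H_{h-2}(\widetilde T)\to\mathrm{St}_g .$$

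**The image of a symbol.** In $\mathfrak P_0$, the cell with $p=2$ is an open simplex. Its homogeneous coordinates are the height $s_0$ of strip $1$ and the widths $s_1,\dots,s_{h-1}$ of the inner columns.

Let $c_0$ be the vertical edge of strip $1$ at the first cone point. For $j\ge1$, let $c_j$ be the union of the two horizontal edges in column $j$. These closed curves form a chain. By §4 they represent $a_1,a_2a_1^{-1},\dots,a_ha_{h-1}^{-1}$, up to orientation.

Let $G_I$ consist of all cone points and the curves $c_j$ with $j\in I\setminus\{0\}$. If $0\in I$, add all vertical edges of strip $1$ and the rectangles of strip $1$ in the columns $j\in I\setminus\{0\}$.

Then $G_I\supset\bigcup_{i\in I}c_i$, and $G_I$ is proper. If $0\notin I$, it misses the core of strip $1$ closed up at $\infty$, which meets $c_0$ once. If $j\notin I$ with $j\ge1$, it misses the core of column $j$. That core contains a nonseparating curve for odd $j$ and cuts off genus $j/2$ for even $j$.

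For small $\delta>0$, put
$$U_I=\{s:\ \max_{i\in I}s_i<\delta\min_{i\notin I}s_i\}.$$
In the coordinates $\log s_i$, these sets are convex and their union is the complement of a compact star-shaped set. Their nerve is the barycentric subdivision of $\partial\Delta^{h-1}$.

On $U_I$, write $\lambda=\max_{i\in I}s_i$ and $\Lambda=\min_{i\notin I}s_i$. For $0<r<\Lambda/2$, the $r$-neighbourhood of $G_I$ in the sup metric of the rectangles is a regular neighbourhood. Its boundary has length at most $A(\lambda+r)$, where $A$ depends only on $g$. So each boundary curve is the core of an annulus of modulus at least
$$\int_0^{\Lambda/2}\frac{dr}{A(\lambda+r)}\ \ge\ \frac1A\log\frac1{2\delta}.$$
For $\delta$ small enough, all essential boundary curves of $G_I$ are therefore shorter than $\varepsilon$ throughout $U_I$.

We now have two maps from $\bigcup U_I$ to the curve complex: the map given by short curves, and the nerve map followed by the map of the family $(G_I)$. At each point their values lie in a common simplex, so they are homotopic. Hence $\Phi[a_1,\dots,a_h]$ is, up to sign, Broaddus's sphere for the chain $(c_i)$.

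By Broaddus's theorem $\Phi$ is onto. By (3) and (4) it is then an isomorphism. This completes the proof of Theorem A. ∎

## 6. Proof of Corollary C

(1) The upper bound follows from Theorem A. Any presentation extends to a free resolution, so
$$\rho_g\ge\dim H_1(\mathrm{Mod}_g;\mathrm{St}_g\otimes\mathbb Q)=\dim H^{4g-6}(\mathrm{Mod}_g;\mathbb Q).$$
Chan, Galatius and Payne [CGP1] proved that this dimension exceeds $\beta^g+\text{const}$ for every $1<\beta<1.3247\ldots$.

(2) Theorem B and duality give $\dim H^{4g-2-k}(\Gamma;V)\le r_k\dim V$. Put $G=\mathrm{Mod}(\Sigma_g^1)$. The central extension $\mathbb Z\to\Gamma\to G$ has the Gysin sequence
$$H^{j+1}(\Gamma;V)\to H^j(G;V)\to H^{j+2}(G;V),$$
and $H^j(G;V)=0$ for $j>4g-3$. Therefore
$$\dim H^{4g-3-k}(G;V)\le(r_k+r_{k-2}+\cdots)\dim V\le2e^k(k+1)^{2g}\dim V.$$
Finally, $H^{j-2}(\mathrm{Mod}_g;V)$ injects into $H^j(G;V)$ by pulling back and multiplying by the Euler class. Indeed, composing this map with integration over the fibre $\Sigma_g$ gives multiplication by $2-2g$. ∎

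## 7. Proof of Theorem D

Decompose $\Sigma_g$ into $*$, the open arcs $\xi_i$ of $\phi_0$, and the interior of a $4g$-gon $P$. This gives cell decompositions of the configuration spaces, where we use Fox–Neuwirth cells for the points inside $P$. Any $k\ge1$ points inside $P$ contribute dimension at least $k+1$.

So the cells of least dimension have no points inside $P$. Their lifts generate the Borel–Moore homology in that dimension, with coefficients in the group ring.

### Part (1)

**Lemma 3.** *One can choose an end arc $\xi_1$ of $\phi_0$, and an orientation of it, with the following property. Every $0$-filling system containing an oriented arc $\ell$ equals, in $\mathrm{St}(\Sigma_g^1)$, an integer combination of classes $f\phi_0$ with $f(\xi_1)=\ell$.*

*Proof.* Say that a system has a *tail of length $j$* if it contains arcs $\ell=\ell_1,\dots,\ell_j$ such that a block of consecutive endpoints reads, clockwise,
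$$\ell_j\,(\ell_{j-1}\ell_j)(\ell_{j-2}\ell_{j-1})\cdots(\ell_1\ell_2).$$
Here the displayed $\ell_1$ is the initial end of $\ell$. The given system has a tail of length $1$. The pairs consisting of a system and an oriented arc with a tail of length $2g$ form a single orbit. We choose $(\phi_0,\xi_1)$ in this orbit.

Take a system with a tail of length $j<2g$. We may assume it is connected, since otherwise it is zero. Add a chord $\ell_{j+1}$ enclosing only the first endpoint of the block.

Suppose the new chord is parallel to an existing one. By connectedness this happens only when $j=1$, and then the system already has a tail of length $2$.

Otherwise we have a $1$-filling system, and we use its relation. Deleting $\ell_i$ with $i\le j$ separates $\ell_{j+1}$ from the chords outside the tail, so these terms vanish. The relation therefore expresses our system in terms of systems with a tail of length $j+1$ at $\ell$. Induction finishes the proof. ∎

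The cases $n\le1$ are Broaddus's theorem. Let $m=n-1\in\{1,2\}$. Let $Y$ be the space of ordered configurations $(p_1,\dots,p_m)$ in $\Sigma_g\setminus *$, and put $N=\pi_1Y$. The Birman extension $N\to\mathrm{PMod}(\Sigma_g^n)\to\mathrm{Mod}(\Sigma_g^1)$ gives
$$\mathrm{St}(\Sigma_g^n)\cong\mathrm{St}(\Sigma_g^1)\otimes D,\qquad D=H^m(N;\mathbb ZN)=H^{BM}_m(Y;\mathbb ZN).$$
The group $N$ acts trivially on the first factor.

For an oriented arc $\ell$, let $\langle\ell\rangle\in D$ be a lift of the cell in which $p_1,\dots,p_m$ lie on $\ell$ in this order. Different lifts differ by elements of $N$. Let $E$ be the submodule generated by $\phi_0\otimes\langle\xi_1\rangle$. We show that $E$ is the whole module.

Let $\ell$ be an oriented side or diagonal of $P$. Then $\phi_0$ is a combination of $0$-filling systems containing $\ell$; for a diagonal, use the relation of $\phi_0\cup\ell$. By Lemma 3, $\phi_0\otimes\langle\ell\rangle\in E$. Hence $\phi_0\otimes D'\subset E$, where $D'$ is the $N$-submodule generated by all these $\langle\ell\rangle$.

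We claim that $D'=D$. For $m=1$ this follows from the cell decomposition. For $m=2$ we must also obtain the cells $s\times t$, where $s,t$ are sides of $P$ that are distinct as arcs.

Adjacent sides of $P$ are never the same arc. So every triangle spanned by vertices of $P$ has three distinct arcs as its sides. Orient them as $u$, $v$ and $w\simeq uv$. Sweep $w$ across the triangle to the broken path $uv$, carrying the two ordered points along. This gives a Borel–Moore $3$-chain, and its boundary gives, for suitable lifts,
$$\langle w\rangle=\pm\langle u\rangle\pm u\times v\pm\langle v\rangle .$$
Thus $u\times v\in D'$ for every ordered pair of sides of such a triangle. This covers adjacent $s,t$.

If $s,t$ are not adjacent, join an endpoint of $s$ to an endpoint of $t$ by a side or diagonal $u$. Let $w$ be the third side of the triangle on $s$ and $u$. Each of $u$ and $w$ lies in a triangle with $t$. Letting $p_1$ range over the triangle $(s,u,w)$ and $p_2$ over $t$ gives
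$$s\times t=\pm u\times t\pm w\times t\in D'.$$

So $\phi_0\otimes D\subset E$. Since $\phi_0$ generates $\mathrm{St}(\Sigma_g^1)$, we conclude that $E=\mathrm{St}(\Sigma_g^n)$.

For $(g,n)=(1,4)$, the rational coinvariants of the Steinberg module under the pure group are $H^4(\mathcal M_{1,4};\mathbb Q)$. The top-weight part of $H^n(\mathcal M_{1,n};\mathbb Q)$ has dimension $(n-1)!/2$ for $n\ge3$ [CGP2]. So at least three generators are needed. ∎

### Part (2)

Put $b=\binom{n+2g-2}{2g-1}$. Let $Y_n$ be the space of unordered configurations of $n$ points in $\Sigma_g$. Its fundamental group $B$ is a duality group of dimension $n+1$. The extension $B\to\mathrm{Mod}(\Sigma_g^n)\to\mathrm{Mod}_g$ gives
$$\mathrm{St}(\Sigma_g^n)\cong\mathrm{St}_g\otimes D_n,\qquad D_n=H^{BM}_{n-1}(Y_n;\mathbb ZB).$$

**Upper bound.** The cells of least dimension have one point at $*$ and $k_i$ points on $\xi_i$, where $\sum k_i=n-1$. There are $b$ such cells, and one lift of each generates $D_n$ over $B$. Since $B$ acts trivially on $\mathrm{St}_g$, their tensor products with $\phi_0$ generate $\mathrm{St}(\Sigma_g^n)$.

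**Lower bound.** Let $\Delta\subset(\Sigma_g)^n$ be the big diagonal. In an equivariant triangulation, every simplex of $\Delta$ is fixed pointwise by a transposition. So the sign representation does not occur in $H_*(\Delta;\mathbb Q)$.

By the Künneth formula, the sign-coinvariants of $H_{n-1}((\Sigma_g)^n,\Delta;\mathbb Q)$ are therefore $\mathrm{Sym}^{n-1}H_1(\Sigma_g;\mathbb Q)$. Projecting from the universal cover of $Y_n$ to the ordered configuration space gives a map
$$\theta:D_n\to H_{n-1}((\Sigma_g)^n,\Delta;\mathbb Q)\to\mathrm{Sym}^{n-1}H_1(\Sigma_g;\mathbb Q).$$
It is equivariant up to the sign of the permutation of the marked points.

The torus $*\times\prod_i\xi_i^{\times k_i}$ is the signed sum of $\prod_i k_i!$ permuted copies of the corresponding cell. So $\theta$ sends each lift of that cell to $\pm\prod_i[\xi_i]^{k_i}/k_i!$.

The image $L$ of $\theta$ is thus the $(n-1)$-st divided power of $H_1(\Sigma_g;\mathbb Z)$, which has rank $b$. Divided powers commute with base change, so the action on $L/2L$ factors through $Q=\mathrm{Sp}_{2g}(\mathbb F_2)$.

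Let $W$ be the coinvariants of $\mathrm{St}_g$ under the level $2$ subgroup $\mathrm{Mod}_g(2)$. It is a finitely generated abelian group. By duality and the theorem of Fullarton and Putman [FP, Theorem A],
$$\operatorname{rank}W=\dim H^{4g-5}(\mathrm{Mod}_g(2);\mathbb Q)\ge\frac{|Q|}{g(4^g-1)}.$$
The module $\mathrm{St}(\Sigma_g^n)$ surjects onto the $\mathbb F_2[Q]$-module $W/2W\otimes L/2L$. Comparing dimensions gives
$$\mu(g,n)\,|Q|\ \ge\ \frac{b\,|Q|}{g(4^g-1)},$$
which is the lower bound. ∎

## References

- [ABE] J. Abhau, C.-F. Bödigheimer, R. Ehrenfried, *Homology of the mapping class group $\Gamma_{2,1}$ for surfaces of genus 2 with a boundary curve*, Geom. Topol. Monogr. 14 (2008), 1–25.
- [BBM] J. Birman, N. Broaddus, W. Menasco, *Finite rigid sets and homologically non-trivial spheres in the curve complex of a surface*, arXiv:1311.7646.
- [BBP] T. Brendle, N. Broaddus, A. Putman, *The high-dimensional cohomology of the moduli space of curves with level structures II*, arXiv:2003.10913.
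- [BE] R. Bieri, B. Eckmann, *Groups with homological duality generalizing Poincaré duality*, Invent. Math. 20 (1973), 103–124.
- [BH] F. Boes, A. Hermann, *Moduli spaces of Riemann surfaces: homology computations and homology operations*, Master's thesis, Bonn, 2014.
- [Br] N. Broaddus, *Homology of the curve complex and the Steinberg module of the mapping class group*, Duke Math. J. 161 (2012), 1943–1969.
- [CGP1] M. Chan, S. Galatius, S. Payne, *Tropical curves, graph complexes, and top weight cohomology of $\mathcal M_g$*, J. Amer. Math. Soc. 34 (2021), 565–594.
- [CGP2] M. Chan, S. Galatius, S. Payne, *Topology of moduli spaces of tropical curves with marked points*, arXiv:1903.07187.
- [FP] N. Fullarton, A. Putman, *The high-dimensional cohomology of the moduli space of curves with level structures*, arXiv:1610.03768.
- [H] J. Harer, *The virtual cohomological dimension of the mapping class group of an orientable surface*, Invent. Math. 84 (1986), 157–176.
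- [I] I. Irmer, *Explicit generators of the Steinberg module of the mapping class group*, J. Math. Sci. Univ. Tokyo 33 (2026), 1–19.
- [V] B. Visy, *Factorable groups and their homology*, Ph.D. thesis, Bonn, 2011.
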